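\documentclass[11pt,oneside]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Conjugacy and finitely homogeneous structures]{The conjugacy problem for automorphism groups of finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Borel complexity of conjugacy in the automorphism group of every countable structure that is homogeneous in a finite relational language. The relation is either Borel complete or bireducible with a finite iterate of the Friedman--Stanley jump of equality, and a model-theoretic criterion tells which. This extends the dichotomy of Coskey and Ellis for homogeneous digraphs. We also prove that conjugacy is Borel complete for every countable saturated model of an unstable theory.
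\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification, up to conjugacy, of the automorphisms of a homogeneous structure. We call a structure \emph{finitely homogeneous} if it is countably infinite, its language is finite and relational, and each isomorphism between finite substructures is induced by an automorphism. Such a structure is $\omega$-categorical and has quantifier elimination.

We compare classification problems by Borel reducibility; see \cite{gao} for background. An equivalence relation $E$ is \emph{Borel reducible} to $E'$ if $E$ is the preimage of $E'$ under a Borel map. Conjugacy in $\Aut(M)$ is isomorphism of the structures $(M,\sigma)$, and it is \emph{Borel complete} if isomorphism on every class of countable structures reduces to it. For this it suffices to reduce isomorphism of countable linear orders \cite{FS}. Let $\cong_0$ be equality on $\NN$, and declare two sequences $\cong_{n+1}$-equivalent if they enumerate the same set of $\cong_n$-classes. These relations are Borel and strictly increasing in complexity, and none is Borel complete \cite{FS}. A relation is \emph{smooth} if it reduces to $\cong_1$.

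Conjugacy is known to be Borel complete for the rational order \cite{foreman}, the atomless Boolean algebra \cite{CG}, the random graph \cite{CES}, and countable recursively saturated models of arithmetic \cite{CK}. Coskey, Ellis and Schneider \cite{CES} conjectured that it is smooth or Borel complete for each $\omega$-categorical structure. Coskey and Ellis \cite{CE1} then found that the graph $\infty\cdot K_\infty$ has the complexity of $\cong_2$, and asked for the right conjecture. Working through Cherlin's lists, they proved the dichotomy for homogeneous digraphs \cite{CE1,CE2} and Borel completeness for homogeneous ordered graphs \cite{CE3}. The general results known to us assume free amalgamation \cite{BM} or an explicit Borel form of amalgamation \cite{CE2,CE3}. We settle the problem for all finitely homogeneous structures. The \emph{height} of a stable structure, and the property of being \emph{tame}, are defined in Section~4.

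\begin{thm}\label{thm:main}
Let $M$ be finitely homogeneous.
\begin{enumerate}
\item If $M$ is stable and tame, then conjugacy in $\Aut(M)$ is Borel bireducible with $\cong_n$, where $n\geq1$ is the height of $M$. The height is at most the number of symmetric orbits of $\Aut(M)$ on pairs of distinct elements.
\item In all other cases conjugacy in $\Aut(M)$ is Borel complete.
\end{enumerate}
\end{thm}

Every $n\geq1$ occurs. In a homogeneous digraph the only possible symmetric orbit is the set of non-edges, so the dichotomy of \cite{CE2} follows without the classification of these digraphs. The unstable case needs much weaker hypotheses.

\begin{thm}\label{thm:unstable}
If $M$ is a countable saturated model of an unstable theory in a countable language, then conjugacy in $\Aut(M)$ is Borel complete.
\end{thm}

In particular this applies to every unstable $\omega$-categorical structure. We prove Theorem~\ref{thm:unstable} first for theories with the independence property (Section~2) and then for the remaining ones (Section~3). After some preparation (Section~4), we treat the stable structures that are not tame (Section~5) and those that are (Section~6). Section~7 gives examples and discusses what is left open.

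\section{Structures with the independence property}

Our automorphisms will live on Ehrenfeucht--Mostowski models. The next lemma ensures that these are copies of the given structure.

\begin{lem}\label{lem:skolem}
Let $M$ be countable and saturated. Any expansion of $M$ in a countable language has a further such expansion $M^*$, with Skolem functions, such that every countable substructure of a model of $\Th(M^*)$ is isomorphic to $M$ in the original language.
\end{lem}

\begin{proof}
Write each of the countably many complete types $p(x,\bar y)$ of $\Th(M)$ as the conjunction of successively stronger formulas $\psi_n$. By saturation there is a function $f_p$ on $M$ satisfying $\exists x\,\psi_n(x,\bar y)\to\psi_n(f_p(\bar y),\bar y)$ for all $n$ and $\bar y$. Add these functions and Skolemize. Substructures are now elementary, and they are $\omega$-saturated in the original language.
\end{proof}

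For the rest of this section let $M$ be countable and saturated, with the independence property. There are a formula $\psi$ and finite tuples $a_i$, indexed by the generic ordered graph, such that $\psi(a_i,a_j)$ holds exactly when $i$ and $j$ are adjacent. Since finite ordered graphs form a Ramsey class, we may take the $a_i$ to be \emph{indiscernible} in a model of $\Th(M^*)$ \cite{scow}. That is, the type of $(a_{i_1},\ldots,a_{i_n})$ depends only on the quantifier-free type of $(i_1,\ldots,i_n)$.

Each countable ordered graph $I$ thus yields a copy $N(I)$ of $M$ generated by $(a_i)_{i\in I}$, and this assignment is a functor. Every finite tuple from $N(I)$ has a \emph{presentation} $t(A)$, where $A\subseteq I$ is finite and $t$ is a tuple of terms, applied to the $a_i$ for $i\in A$ in increasing order. From now on, types are taken in the language of $M$.

We have no control over the Skolem terms, so we cannot expect to recover $I$. Instead we will recover a back-and-forth system from the sequences $\tp(b,\sigma^kc)$. The coding uses the tree of tuples of \cite{FS}, and the decoding follows the pattern of the asymmetric back-and-forth relations \cite{AK}.

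Let $\tau$ range over the quantifier-free types of finite sequences in linear orders, including the empty sequence. Fix pairwise disjoint infinite sets $S_\tau\subseteq\NN$, and put
\[T=\{2^s:s\in\NN\},\qquad T_\tau=\{2\cdot4^s:s\in S_\tau\}.\]
Let $\mathcal E$ be the countable family of finite unions of translates of the sets $\{0\}$, $\pm T$ and $\pm T_\tau$. A set $E\subseteq\ZZ$ \emph{detects} $\tau$ if, for some $r\in\ZZ$ and infinitely many $s\in S_\tau$, exactly one of $4^s+r$ and $2\cdot4^s+r$ belongs to $E$. Sets that are bounded above detect nothing. Since the gaps in $T$ tend to infinity, a finite union of translates of $T$ also detects nothing, and its union with a translate of $T_\tau$ can detect only $\tau$.

Let $L$ be a countable linear order. An \emph{$L$-pattern} is a linear order $Y$ with a coloring $\chi\colon Y\to L^{<\omega}\cup\{*\}$ and sets $E(y,z)\in\mathcal E$, such that $E(y,y)=\emptyset$, $E(z,y)=-E(y,z)$, and
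\begin{itemize}
\item[($\star$)] if $E(y,z)$ detects $\tau$, then $\chi(z)$ is a sequence of type $\tau$ and $\chi(y)$ is an initial segment of it, possibly improper.
\end{itemize}
There are countably many finite $L$-patterns, and they can be amalgamated by labeling new pairs with $\emptyset$. Let $Y_L$ be their Fra\"iss\'e limit. Order $I_L=Y_L\times\ZZ$ lexicographically, and join $(y,r)$ to $(z,r')$ when $r'-r\in E(y,z)$. We call $\{y\}\times\ZZ$ a \emph{block} and give its vertices the color $\chi(y)$. The shift $(y,r)\mapsto(y,r+1)$ induces an automorphism $\sigma=\sigma_L$ of $N(I_L)$. For finite tuples $b,c$ define
\[b\mathrel{R_\tau}c\iff\tp(b,\sigma^{4^s}c)\neq\tp(b,\sigma^{2\cdot4^s}c)\text{ for infinitely many }s\in S_\tau.\]
These relations are preserved by conjugacies.

A tuple is \emph{pure of color $u$} if it has a presentation whose vertices all have color $u$ or $*$. A vertex $i\in A$ is \emph{active} in a presentation $t(A)$ if there are a finite ordered graph $J=A\sqcup B$ extending $A$, a vertex $j\in B$, and terms $t'$ such that:
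\begin{itemize}
\item no vertex of $B$ lies between two vertices of $A$ from the same block;
\item the type of $(t'(B),t(A))$ in $N(J)$ changes if we reverse the adjacency of $i$ and $j$.
\end{itemize}

\begin{lem}\label{lem:active}
Let $c=t(A)$ be a tuple from $N(I_L)$.
\begin{enumerate}
\item If $b=t'(B)$ and $b\mathrel{R_\tau}c$, then some active $i\in A$ has a color of type $\tau$ that extends the color of some $j\in B$.
\item If an active $i\in A$ has color $u\in L^{<\omega}$, and $u'$ is a sequence of type $\tau$ extending $u$, then $c\mathrel{R_\tau}d$ for some $d$ that is pure of color $u'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $k$ the sets $B$ and $\sigma^kA$ are disjoint and their relative order is independent of $k$. Moreover no vertex of $B$ lies between two vertices of $\sigma^kA$ from one block. Take a large $s\in S_\tau$ witnessing $b\mathrel{R_\tau}c$. The values $k=4^s$ and $k=2\cdot4^s$ give two graphs on the ordered set $B\sqcup A$, and they give different types to $(t'(B),t(A))$. Since $s$ is large, the graphs differ only at pairs $j\in B$, $i\in A$ whose blocks $y,z$ are such that $E(y,z)$ detects $\tau$. Pass from one graph to the other by changing one pair at a time. The type changes at some pair $j,i$. Then $i$ is active, and ($\star$) gives the statement about colors.

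(2) Let $J=A\sqcup B$, $j$ and $t'$ witness that $i$ is active. We may suppose that $i$ and $j$ are not adjacent in $J$. Extend the finite pattern of the blocks meeting $A$ by new elements $z_f$ for $f\in B$, ordered as $J$ dictates. Give $z_j$ the color $u'$ and the others the color $*$. Let $E(z_f,z_{f'})$ be $\{0\}$ or $\emptyset$ according as $f,f'$ are adjacent or not. For an old block $y$ let
\[E(y,z_f)=\bigcup\{T-r:(y,r)\in A\text{ is adjacent to }f\text{ in }J\},\]
except that we also add the set $T_\tau-r$ to $E(y,z_j)$ for $(y,r)=i$. Condition ($\star$) holds, so we can find the $z_f$ in $Y_L$.

Let $B'=\{(z_f,0):f\in B\}$ and $d=t'(B')$. For large $s\in S_\tau$, the ordered graph $A\cup\sigma^{4^s}B'$ is a copy of $J$, while $A\cup\sigma^{2\cdot4^s}B'$ is a copy of $J$ with the edge $ij$ added. Hence $c\mathrel{R_\tau}d$.
\end{proof}

\begin{thm}\label{thm:ip}
If $M$ is countable, saturated and has the independence property, then isomorphism of countable linear orders reduces to conjugacy in $\Aut(M)$. Thus the latter is Borel complete.
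\end{thm}

\begin{proof}
An isomorphism $L\cong L'$ relabels the colors. By uniqueness of Fra\"iss\'e limits it yields an isomorphism $I_L\cong I_{L'}$ respecting the shifts, so $\sigma_L$ and $\sigma_{L'}$ are conjugate.

Conversely, let $h\colon(N(I_L),\sigma_L)\to(N(I_{L'}),\sigma_{L'})$ be an isomorphism. For sequences $u$ from $L$ and $v$ from $L'$ of the same type, write $u\leadsto v$ if there is a tuple $c$, pure of color $u$, such that some presentation of $hc$ has an active vertex of color $v$. Define $v\leadsto u$ in the same way using $h^{-1}$.

We first check that $\emptyset\leadsto\emptyset$. Let $i\in I_L$ have color $\emptyset$, and let $\tau$ be the type of $\emptyset$. The formula $\psi$ shows that $i$ is active in $a_i$. So Lemma~\ref{lem:active}(2) gives $d$, pure of color $\emptyset$, with $a_i\mathrel{R_\tau}d$. Then $ha_i\mathrel{R_\tau}hd$, and Lemma~\ref{lem:active}(1) gives $hd$ an active vertex of color $\emptyset$.

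Next suppose that $c$ witnesses $u\leadsto v$, and let $v'$ be any extension of $v$, of type $\tau$ say. By Lemma~\ref{lem:active}(2) there is $d$, pure of color $v'$, with $hc\mathrel{R_\tau}d$. Thus $c\mathrel{R_\tau}h^{-1}d$. By Lemma~\ref{lem:active}(1), $h^{-1}d$ has an active vertex whose color $u'$ has type $\tau$ and extends a color in the pure presentation of $c$. That color must be $u$. So $u'$ extends $u$ and $v'\leadsto u'$.

The same holds with $L$ and $L'$ exchanged. Alternating the two steps, we build enumerations of $L$ and $L'$ whose initial segments have the same types. Hence $L\cong L'$.

Finally, the construction is Borel. The pattern $Y_L$ is built by fixed bookkeeping, and the type of a tuple in $N(I_L)$ depends only on its terms and a finite part of $I_L$. We identify $N(I_L)$ with $M$ by a back-and-forth argument that always takes the first witness. The same remarks apply to the constructions in Sections~3 and~5.
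\end{proof}

\section{Unstable structures without the independence property}

Here we rely on a theorem of Simon \cite{simon}. If a theory is unstable and does not have the independence property, then there are a finite tuple $e$, a set $X_e$ that is type-definable over $e$, and a linear quasi-order $\preceq_e$ on $X_e$ that is $\bigvee$-definable over $e$ and has infinitely many classes. (In the $\omega$-categorical case both are definable.)

As in Foreman's treatment of $\QQ$ \cite{foreman}, our invariant is the order of orbitals. The use of Ehrenfeucht--Mostowski models to control such an order is related to arguments in \cite{CK} and \cite{RS}. For a countable linear order $L$, put
\[K(L)=\sum_{\ZZ}\Bigl(\QQ+3+\QQ+\sum_{L}(\QQ+2+\QQ)\Bigr).\]

\begin{lem}\label{lem:K}
If a nonempty initial or final segment of $K(L)$ is isomorphic to a convex subset of $K(L')$, then $L\cong L'$.
\end{lem}

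\begin{proof}
The maximal finite convex subsets of $K(L)$ have size $1$, $2$ or $3$. Those of size $2$ lying between two successive ones of size $3$ are ordered as $L$. The segment contains two successive ones of size $3$ in its interior, and this configuration is preserved.
\end{proof}

The following is a weak form of the familiar fact that invariant orders on increasing tuples are lexicographic.

\begin{lem}\label{lem:lex}
Let $\preceq$ be an $\Aut(\QQ,<)$-invariant linear quasi-order on the increasing $n$-tuples of rationals, with more than one class. There is $m$ such that either $i_m<j_m$ always implies $\bar\imath\prec\bar\jmath$, or $i_m<j_m$ always implies $\bar\jmath\prec\bar\imath$.
\end{lem}

\begin{proof}
Let $C$ be the set of $v\in\QQ^n$ with $\bar\imath\preceq\bar\imath+\epsilon v$ for all small $\epsilon>0$. By invariance this does not depend on $\bar\imath$, and depends only on the signs of the coordinates of $v$. By transitivity $C$ is closed under addition. Subdividing the segment from $\bar\imath$ to $\bar\jmath$ finely, we see that $\bar\imath\preceq\bar\jmath$ if $\bar\jmath-\bar\imath\in C$, and $\bar\jmath\prec\bar\imath$ otherwise. So $C\neq\QQ^n$.

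Suppose that for each $m$ both signs occur as the $m$th coordinate of members of $C$. Scaling up these coordinates and adding, we find in $C$ every vector with nonzero coordinates. Then $C=\QQ^n$, a contradiction. So some sign fails to occur in some coordinate $m$, and this $m$ works.
\end{proof}

\begin{thm}\label{thm:nip}
If $M$ is countable, saturated and unstable but does not have the independence property, then isomorphism of countable linear orders reduces to conjugacy in $\Aut(M)$. Thus the latter is Borel complete.
\end{thm}

\begin{proof}
Take Simon's tuple $e$ in $M$, name it by constants, and form $M^*$. The strict order $\prec_e$ is type-definable, so some model of $\Th(M^*)$ contains a $\prec_e$-increasing indiscernible sequence $(a_i)$. Let $N_L$ be the Skolem hull of such a sequence indexed by $K(L)\times\ZZ$, ordered lexicographically. Let $\sigma=\sigma_L$ be induced by the shift in each block $\{y\}\times\ZZ$. Isomorphic orders clearly give conjugate automorphisms.

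Let $e'\in N_L$ have the type of $e$ and be fixed by $\sigma$. Write $e'=t(\bar\imath)$. Then $t(\bar\imath)=t(\sigma^k\bar\imath)$, and the two tuples of indices are disjoint for large $k$. In a dense index set we can perturb any one entry of $\bar\imath$ without affecting this equation. So $t$ is constant, and the sequence is indiscernible over $e'$.

An \emph{orbital} is the convex hull of a $\sigma$-orbit in $(X_{e'},\preceq_{e'})$, computed in $N_L$. The orbitals are linearly ordered. We claim that if $b=t(\bar\imath)\in X_{e'}$ and $b\prec\sigma b$, then the orbitals of the tuples $t(\bar\jmath)$, for increasing $\bar\jmath$, form a convex set of order type $K(L)$.

Indeed, $\sigma$ increases every index. So Lemma~\ref{lem:lex} gives $m$ such that $j_m<j'_m$ implies $t(\bar\jmath)\prec t(\bar\jmath')$. Hence the orbital of $t(\bar\jmath)$ depends only on the block $y$ containing $j_m$. Call it $O_y$; the map $y\mapsto O_y$ is strictly increasing. Suppose that $c=t'(\bar k)$ lies between two of the $O_y$ but in none. Then $c$ cuts $K(L)$ into nonempty parts $K_0<K_1$. Choose $\bar\jmath$ in $K_0\times\ZZ$ above all the entries of $\bar k$ in that set. Choose $\bar\jmath'$ in $K_1\times\ZZ$ below all the entries of $\bar k$ in that set. Then $\bar\jmath\bar k$ and $\bar\jmath'\bar k$ have the same order type, but $t(\bar\jmath)\prec c\prec t(\bar\jmath')$. This contradiction proves the claim.

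Now let $h\colon(N_L,\sigma_L)\to(N_{L'},\sigma_{L'})$ be an isomorphism, and let $e'=he$. By the claim, the orbitals of the tuples $ha_i$ in $X_{e'}$ form a convex copy of $K(L)$. By the claim applied in $N_{L'}$, this copy meets a convex copy of $K(L')$. The intersection of two convex sets, when nonempty, is an initial or final segment of one of them. So $L\cong L'$ by Lemma~\ref{lem:K}.
\end{proof}

Theorems~\ref{thm:ip} and~\ref{thm:nip} together give Theorem~\ref{thm:unstable}.

\section{Stable structures}

In Sections~4--6, $M$ is stable and finitely homogeneous, and $G=\Aut(M)$. We work in $M^{\mathrm{eq}}$, and \emph{closed} means algebraically closed. We use two standard facts.
\begin{itemize}
\item $M$ is $\omega$-stable of finite rank and is one-based: any two closed sets are independent over their intersection \cite{CHL,pillay}.
\item Forking is totally trivial: if $A$ is independent over $D$ from each of $B$ and $C$, then it is independent over $D$ from $B\cup C$ \cite{goode,palacin}.
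\end{itemize}
We first put these in a convenient form. The resulting picture is a version of the coordinatization in \cite{CHL,lachlan}.

\begin{lem}\label{lem:dcl}
For each finite tuple $e$ there is a finite tuple $e'$ with $\acl(e)=\dcl(e')$.
\end{lem}

\begin{proof}
Let $k\geq2$ bound the arities of the language. By $\omega$-categoricity and $\omega$-stability, there are finitely many types of $k$-tuples over $\acl(e)$. Choose $e'\supseteq e$ in $\acl(e)$ that distinguishes them. Let $g\in G$ fix $e'$, and let $\bar x$ be a tuple from $M$. Take a model containing $e$ that is independent from $\bar x,g\bar x$ over $e$. By stationarity, corresponding $k$-subtuples of $\bar x$ and $g\bar x$ have the same type over this model. By quantifier elimination, so do $\bar x$ and $g\bar x$. As $\bar x$ was arbitrary, $g$ fixes $\acl(e)$ pointwise.
\end{proof}

If $A,B,C$ are closed, the two facts show that $A$ is independent from $B\cup C$ over $(A\cap B)\cup(A\cap C)$. It follows that the lattice of closed sets is distributive. Since the rank is finite, a finitely generated closed set therefore has only finitely many closed subsets.

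A \emph{point} is a finitely generated closed set, other than $\acl(\emptyset)$, that is not the join of two smaller closed sets. Let $P$ be the set of points, ordered by inclusion. We write $\up S$ and $\dn S$ for upward and downward closure in $P$, and $c^-$ for $\dn c\sm\{c\}$. For a down-set $D\subseteq P$ let $[D]=\acl(\bigcup D)$. By Birkhoff's theorem on finite distributive lattices, each finite tuple $x$ has a \emph{support}, a finite down-set $\supp(x)$ such that
\[x\in[D]\iff\supp(x)\subseteq D.\]
In particular $[D]\cap[D']=[D\cap D']$. The supports of the elements of $M$ cover $P$, and their sizes are bounded by some $\kappa\in\NN$. The \emph{height} of $M$ is the largest size of a chain in $P$.

Let $G_D$ be the pointwise stabilizer of $[D]$, and for $S\subseteq P$ let
\[F_S=G_{P\sm\up S}.\]
Thus $F_S$ consists of the automorphisms that fix every tuple whose support misses $S$. We write $F_a$ for $F_{\{a\}}$. Let $H$ be the kernel of the action of $G$ on $P$. It is compact, since its elements send each $x$ into $\acl(x)$.

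\begin{lem}\label{lem:tools}
Let $D,D',E$ be down-sets.
\begin{enumerate}
\item (Gluing) Suppose that $f,f'\in G$ agree on $[D\cap D']$ and that $fD\cap f'D'=f(D\cap D')$. Suppose also that $D,D'$ are finite, or that $D\cup D'=fD\cup f'D'=P$. Then some automorphism agrees with $f$ on $[D]$ and with $f'$ on $[D']$.
\item (Moving) If $D$, $E$ and $X\subseteq P$ are finite, then $gE\cap X\subseteq D$ for some $g\in G_D$.
\item (Localizing) Let $E$ be finite and let $U$ be a $G_E$-invariant up-set. If $g\in G_{E\sm U}$ preserves $U$, then some element of $F_U$ agrees with $g$ on $[E]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union of the two restrictions is elementary, by one-basedness and stationarity. In the first case it extends by Lemma~\ref{lem:dcl} and $\omega$-categoricity. In the second it extends to the algebraic closure, which is $M^{\mathrm{eq}}$.

(2) Take a copy of $[E]$ over $[D]$ that is independent from $[\dn X]$.

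(3) Any automorphism agreeing with $g$ on $[E]$ preserves $U$. Given a finite down-set $E'\supseteq E$, glue $g$ on $[E]$ with the identity on $[E'\sm U]$. The result satisfies the hypotheses with $E'$ in place of $E$. The same step applies to inverses, so a back-and-forth argument gives the required automorphism.
\end{proof}

The \emph{class} of a point $c$ is its orbit under $G_{c^-}$. The classes are infinite, they partition $P$, and $G$ permutes them. Let $c'$ be in the class of $c$. If a finite down-set $E$ contains $c^-$ but neither $c$ nor $c'$, then by gluing some element of $G_E$ sends $c$ to $c'$. By gluing and then localizing, some element of $F_{\{c,c'\}}$ exchanges $c$ and $c'$.

\begin{defn}
We say that $M$ is \emph{tame} if
\[M\subseteq\dcl\bigl([P\sm\up a]\cup[P\sm\up b]\bigr)\]
for all incomparable points $a,b$. Otherwise $M$ is \emph{wild}.
\end{defn}

If $M$ is tame then incomparable points have no common upper bound. So $P$ is a \emph{forest}, meaning that each $\dn c$ is a chain. The last lemma of this section will be used in both the wild and the tame case.

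\begin{lem}\label{lem:control}
Suppose that $P$ is a forest. Let $D=D^+$ be a finite down-set, or let $D=\dn a$ and $D^+=\dn a\cup\up a$ for a point $a$. Let $Q\leq G$ be normalized by $G_D$, and say that $y$ \emph{controls} $x$ if every element of $Q$ that fixes $y$ fixes $x$. Assume that for each point $c\notin D^+$, every finite tuple is controlled by a finite tuple whose support omits $c$. Then there is a finite down-set $E$ such that each $x\in M$ is controlled by a finite tuple from $[E\cup D^+]$.
\end{lem}

\begin{proof}
Control is transitive and $G_D$-invariant. Fix $x\in M$, and let $c_1,\ldots,c_r$ be the minimal points of $\supp(x)\sm D^+$. Suppose that $y$ controls $x$ and its support omits $c_1,\ldots,c_{m-1}$. Choose $y'$ controlling $y$ whose support omits $c_m$. Moving $y'$ over $D\cup\supp(y)\cup\dn c_m$, we can make its support omit $c_1,\ldots,c_{m-1}$ as well. By induction we obtain $y$ controlling $x$ with $\supp(y)\cap\supp(x)\subseteq D^+$.

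Since $P$ is a forest, $Y=D\cup(\supp(y)\sm D^+)$ is a down-set. Choose $g_0,\ldots,g_\kappa\in G_D$ such that the sets $g_lY\sm D$ are pairwise disjoint. Given $f\in G_D$, some $g_lY\sm D$ misses $\supp(fx)$. Glue $g_lf^{-1}$ on $[fY]$ with the identity on
\[[D\cup\supp(fx)\cup(\supp(fy)\cap D^+)].\]
The result lies in $G_D$, fixes $fx$, and sends $fy$ into $[g_lY\cup D^+]$. So $\bigcup_lg_lY$ serves for the whole $G_D$-orbit of $x$. There are only finitely many such orbits.
\end{proof}

\section{Wild structures}

Wildness is an analogue for automorphisms of Shelah's dimensional order property. As Laskowski and Shelah \cite{LS} do for countable models, we use it to code bipartite graphs. We begin by finding an automorphism that will represent a single edge.

\begin{lem}\label{lem:edge}
If $M$ is wild, there are a finite down-set $D$ with at least two maximal points and a nontrivial $g\in G$ that fixes every tuple whose support does not contain $D$. Moreover we can arrange one of the following:
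\begin{enumerate}
\item[(i)] $g\in F_{\{c,c'\}}$ exchanges distinct points $c,c'$ with $c^-=(c')^-=D$;
\item[(ii)] $g\in H$, and $g$ commutes with $G_D$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P$ is not a forest, take $c$ minimal such that $\dn c$ is not a chain. Then $D=c^-$ has at least two maximal points, and any other $c'$ in the class of $c$ gives (i).

Suppose that $P$ is a forest. For a finite down-set $D$, let $H_D$ be the group of elements of $H$ fixing every tuple whose support does not contain $D$. Let $a,b$ witness wildness. All of $M^{\mathrm{eq}}$ is algebraic over $[P\sm\up a]\cup[P\sm\up b]$, but not all of it is definable over this set. So a nontrivial automorphism fixes this set pointwise, and it belongs to $H_{\dn a\cup\dn b}$. If $H_D\neq1$ then $|D|\leq\kappa$, so we may take $D\supseteq\dn a\cup\dn b$ maximal with $H_D\neq1$. As $D$ is not a chain, it has at least two maximal points.

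For $c\notin D$ we have $H_D\cap F_c\subseteq H_{D\cup\dn c}=1$. Since $H_D$ is compact, it follows that each finite tuple is controlled, with respect to $H_D$, by a finite tuple from $[P\sm\up c]$. By Lemma~\ref{lem:control}, $H_D$ acts faithfully on a finitely generated closed set. By Lemma~\ref{lem:dcl} it is therefore finite.

Now $G_D$ normalizes $H_D$, so it has an open subgroup of finite index that centralizes $H_D$. Such a subgroup is the stabilizer in $G_D$ of an imaginary that is algebraic over $[D]$, so it is all of $G_D$. Any nontrivial $g\in H_D$ gives (ii).
\end{proof}

For a linear order $L$, let $B(L)$ be the following graph. Start with the vertex set $K(L)$. For each pair $u<v$, join $u$ to $v$ by a new path of length four, and attach a leaf to the neighbor of $u$ on this path. The graph $B(L)$ is bipartite and has no $4$-cycles.

\begin{lem}\label{lem:B}
Suppose that $B(L)$ and $B(L')$ become isomorphic after deleting finitely many vertices from each and ignoring isolated vertices. Then $L\cong L'$.
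\end{lem}

\begin{proof}
The isomorphism matches the vertices of infinite degree, which form cofinite subsets of $K(L)$ and $K(L')$. After we discard finitely many more of them, all the paths and leaves between the remaining ones are intact on both sides. These determine the order. So a final segment of $K(L)$ is isomorphic to a final segment of $K(L')$, and Lemma~\ref{lem:K} applies.
\end{proof}

\begin{thm}\label{thm:wild}
If $M$ is wild, then isomorphism of countable linear orders reduces to conjugacy in $\Aut(M)$. Thus the latter is Borel complete.
\end{thm}

\begin{proof}
Take $D$ and $g$ from Lemma~\ref{lem:edge}. Let $a\neq b$ be maximal in $D$, and put $C=D\sm\{a,b\}$. By moving and gluing, there are pairwise distinct points $a_i,b_j$ and automorphisms $f_{ij}\in G_C$ with $f_{ij}a=a_i$ and $f_{ij}b=b_j$, for $i,j\in\NN$.

We first make this family indiscernible. Fix distinct elements $m_i\in M$. Expand $M$ by the function $g$, by a function sending $(m_i,m_j,x)$ to $f_{ij}x$, and by constants over which $[D]$ is definable, as are $c,c'$ in case (i). The group $G$ has finitely many orbits on $P$, with open stabilizers. So points may be treated as imaginaries, and supports are definable. All the stated properties of $g$ and the $f_{ij}$ are therefore first-order; in case (ii), commuting with $G_D$ means that $g$ is definable over $[D]$.

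Skolemize, and pass to the hull of a $\QQ$-indexed indiscernible sequence based on $(m_i)$. This hull is a copy of $M$. We may thus assume that $i,j$ range over $\QQ$, and that each $\alpha\in\Aut(\QQ,<)$ induces an element of $G$ that commutes with $g$ and conjugates $f_{ij}$ to $f_{\alpha i,\alpha j}$. Put
\[g_{ij}=f_{ij}gf_{ij}^{-1},\qquad D_{ij}=C\cup\{a_i,b_j\}.\]

Each $g_{ij}$ fixes all the points of every $D_{kl}$. In case (i) this is because every point it moves has at least $|D|$ strict predecessors. So for a finite tuple $x$, the finite set of pairs $(i,j)$ with $D_{ij}\subseteq\supp(x)$ is unchanged when we apply any $g_{kl}$ to $x$. For all other pairs, $g_{ij}$ fixes $x$. Hence for $\Gamma\subseteq\QQ^2$ the lexicographically ordered product
\[\sigma_\Gamma=\prod_{(i,j)\in\Gamma}g_{ij}\]
is a well-defined automorphism. If $\alpha\in\Aut(\QQ,<)$ carries $\Gamma$ to $\Delta$, then $\sigma_\Gamma$ and $\sigma_\Delta$ are conjugate. We regard $\Gamma$ as the graph on $P$ with edges $\{a_i,b_j\}$ for $(i,j)\in\Gamma$.

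Given $L$, view the vertex set $V$ of $B(L)$ as a subset of $K(L)\sqcup(K(L)^2\times4)$, ordered lexicographically. Identify the lexicographic product $V\times\QQ$ with $\QQ$, and identify $v$ with $(v,0)$. Let $\Gamma(L)$ consist of the adjacent pairs $(i,j)$ with $i$ on the side containing $K(L)$. As a graph on $P$ this is $B(L)$ plus isolated vertices, and infinitely many of the $a_i$ and of the $b_j$ are isolated. If $L\cong L'$ then $\sigma_{\Gamma(L)}$ and $\sigma_{\Gamma(L')}$ are conjugate.

Conversely, let $\Gamma=\Gamma(L)$ and $\Delta=\Gamma(L')$, and suppose that $h\sigma_\Gamma h^{-1}=\sigma_\Delta$. We claim that there is a finite $X\subseteq P$ such that, for every edge $(i,j)$ of $\Gamma$ missing $X$, we have $hD_{ij}=D_{kl}$ for some $(k,l)\in\Delta$.

In case (i), the minimal points moved by $\sigma_\Gamma$ are exactly $f_{ij}c$ and $f_{ij}c'$ for $(i,j)\in\Gamma$. Their sets of strict predecessors are the $D_{ij}$. So the claim holds with $X=\emptyset$.

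In case (ii), call a point $p$ \emph{free} if $hp$ is isolated in $\Delta$ and is not in $C$. Each class contains infinitely many free points, since $h$ permutes the classes. Choose an infinite set of free points in each class. If a vertex has infinitely many $\Gamma$-neighbors in a chosen set, shrink that set to these neighbors. Since $\Gamma$ has no $4$-cycles, any other vertex then has at most one neighbor in it. Only the classes of $a$ and $b$ meet edges. So there is a set $X$ of at most two vertices such that every other vertex has finitely many $\Gamma$-neighbors in each chosen set.

Let $(i,j)\in\Gamma$ miss $X$, and let $x$ be moved by $g_{ij}$. Then $g_{ij}$ also moves every image of $x$ under $G_{D_{ij}}$. List $\supp(x)\sm D_{ij}$ so that each point follows those below it. Relocate these points in turn within their classes, by automorphisms fixing $[D_{ij}]$ and the closed set generated by the earlier points. Send each into the chosen set of its class, outside $X$, and away from the $\Gamma$-neighbors of $a_i$, $b_j$ and the earlier points. Only finitely many choices are excluded at each step.

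We may therefore assume that all the points of $\supp(x)\sm D_{ij}$ are free, and that $\{a_i,b_j\}$ is the only edge of $\Gamma$ inside $\supp(x)$. Then $\sigma_\Gamma x=g_{ij}x\neq x$. So $\sigma_\Delta$ moves $hx$, and $D_{kl}\subseteq h\supp(x)$ for some $(k,l)\in\Delta$. No point of $h^{-1}D_{kl}$ is free, so $D_{kl}\subseteq hD_{ij}$. These sets have the same size, and the claim follows.

Applying the claim to two disjoint edges gives $hC\supseteq C$, and so $hC=C$. Thus $h$ sends the edges of $\Gamma$ that miss $X$ to edges of $\Delta$. The same argument applies to $h^{-1}$. Hence $\Gamma$ and $\Delta$ are isomorphic after deleting finitely many vertices, and $L\cong L'$ by Lemma~\ref{lem:B}.
\end{proof}

\section{Tame structures}

In this section $M$ is tame. We show that, up to finite index and finite kernels, $G$ is built from wreath products along the forest $P$. We then classify automorphisms by a version of the twist types used in \cite{CE1} for $\infty\cdot K_\infty$.

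Adjoin a root $\bot$ to $P$, fixed by $G$, and set $F_\bot=G$. For $a\in P\cup\{\bot\}$, let $n(a)$ be the largest size of a chain strictly above $a$. Fix $a$, and let $\Omega$ be its set of immediate successors. It is the union of finitely many classes $\Omega_i$, and we choose a base point $b_i$ in each.

\begin{lem}\label{lem:index}
The normal subgroup $F_\Omega$ has finite index in $F_a$. In particular $F_a$ is finite if $n(a)=0$.
\end{lem}

\begin{proof}
For $a=\bot$, apply Lemma~\ref{lem:dcl} to $\acl(\emptyset)$. Otherwise, tameness shows that the hypothesis of Lemma~\ref{lem:control} holds for $Q=F_a$ and $D^+=\dn a\cup\up a$. Let $E$ be the resulting down-set. We may assume that $E\cap\up a=\{a\}$. The group $F_a$ fixes each point of $E$, so it acts on $[E]$ through a finite quotient.

Suppose that $g\in F_a$ is trivial on $[E]$. Any finite tuple $x$ from $M$ is controlled by a finite tuple $y$ from $[E\cup\up a]$. Localizing to $U=\up\Omega$, we find $f\in F_\Omega$ with $fy=gy$, and hence $fx=gx$. As $F_\Omega$ is closed in $G$, it contains $g$.
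\end{proof}

\begin{lem}\label{lem:meet}
If $S,S'\subseteq\Omega$ are finite, then $F_S\cap F_{S'}=F_{S\cap S'}$.
\end{lem}

\begin{proof}
Let $g\in F_S\cap F_{S'}$, and let $\supp(x)$ miss $S\cap S'$. We show that $gx=x$ by induction on the size of $\supp(x)\cap(S\cup S')$. This is clear if $\supp(x)$ misses $S$ or $S'$. Otherwise it contains distinct points $b\in S$ and $b'\in S'$. By tameness $x\in\dcl(y,z)$ for some $y,z$ with $b\notin\supp(y)$ and $b'\notin\supp(z)$. Moving $(y,z)$ over $\supp(x)$, we can assume that its support meets $S\cup S'$ only inside $\supp(x)$. By induction $g$ fixes $y$ and $z$.
\end{proof}

Let $\Phi$ be the union of the groups $F_S$ for finite $S\subseteq\Omega$. By Lemma~\ref{lem:meet}, each $g\in\Phi$ lies in $F_S$ for a least $S=s(g)$. Put $\Phi^b=\{g\in\Phi:b\notin s(g)\}$. We call the coset $g\Phi^b$ the \emph{germ} of $g$ at $b$, and regard it as an arrow from $b$ to $gb$. Since $g\Phi^bg^{-1}=\Phi^{gb}$, the germs form a groupoid. Its connected components are the classes $\Omega_i$.

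Each arrow $b\to b$ is the germ of exactly one element of $F_b$. Uniqueness follows from Lemma~\ref{lem:meet}. For existence, let $g\in F_S$ fix $b\in S$, and glue $g$ on $[P\sm\up(S\sm\{b\})]$ with the identity on $[P\sm\up b]$. Composing with an exchange, we see that each arrow $b\to b'$ is the germ of an element of $F_{\{b,b'\}}$.

Let $W$ be the group of families $w=(w_b)_{b\in\Omega}$ of arrows $w_b\colon b\to\pi_wb$, where $\pi_w$ is a permutation of $\Omega$. Choose an arrow from $b_i$ to each $b\in\Omega_i$. This identifies $W$ with the Polish group
\[\prod_i\bigl(F_{b_i}^{\,\Omega_i}\rtimes\Sym(\Omega_i)\bigr).\]
Taking germs embeds $\Phi$ in $W$. Correcting one germ at a time, using the previous paragraph, we obtain two facts. First, each $w\in W$ agrees with an element of $\Phi$ on any given finite subset of $\Omega$. Second, $\Phi$ consists exactly of the $w$ with finitely many nontrivial germs. In particular $\Phi$ is normal in $W$.

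Any $\theta\in G$ fixing $a$ acts by conjugation on $\Phi$, hence on the groupoid and on $W$. We write $\theta(\cdot)$ for these actions.

\begin{lem}\label{lem:wreath}
The inclusion of $\Phi$ in $F_\Omega$ extends to a continuous surjective homomorphism $\iota\colon W\to F_\Omega$ with finite kernel. It satisfies $\iota(\theta(w))=\theta\iota(w)\theta^{-1}$ whenever $\theta$ fixes $a$.
\end{lem}

\begin{proof}
Define $\iota(w)x=fx$, where $f\in\Phi$ has the same germs as $w$ on $\supp(x)\cap\Omega$. If $f'$ is another choice, then $s(f^{-1}f')$ misses $\supp(x)$, so $fx=f'x$. Thus $\iota$ is well-defined. It is a continuous equivariant homomorphism, and $\iota(w)$ acts on $\Omega$ as $\pi_w$.

For surjectivity, it suffices to consider $g\in F_\Omega$ fixing each point of $\Omega$. For finite $S\subseteq\Omega$ put $D_S=P\sm\up(\Omega\sm S)$. Let $Y_S$ be the set of elements of $\prod_{b\in S}F_b$ whose product agrees with $g$ on $[D_S]$. Gluing $g$ on $[D_S]$ with the identity on $[P\sm\up S]$ shows that $Y_S\neq\emptyset$. Each coordinate has a prescribed action on $P$, so it ranges within a coset of $H$. Hence $Y_S$ is compact. For $S\subseteq S'$ the projection maps $Y_{S'}$ into $Y_S$, because $F_b$ is trivial on $[D_S]$ when $b\notin S$. Any $w$ in the inverse limit satisfies $\iota(w)=g$.

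We prove by induction on $n(a)$ that the kernel is finite and that $F_a$ has finite center. Suppose that $\iota(w)$ is central in $F_\Omega$. For $f\in\Phi$, the commutator of $w$ and $f$ lies in $\Phi\cap\ker\iota=1$. So $w$ commutes with $\Phi$. It follows that $\pi_w=1$ and that $w_{b'}v=vw_b$ for each arrow $v\colon b\to b'$. Therefore $w$ is determined by the germs $w_{b_i}$, which are central in the groups $F_{b_i}$. By induction there are finitely many such $w$. So $\ker\iota$ and the center of $F_\Omega$ are finite. By Lemma~\ref{lem:index}, so is the center of $F_a$.
\end{proof}

We will use some routine coding. Finite tuples of $\cong_m$-classes, labeled by natural numbers, can be coded by single $\cong_m$-classes. The same is true of finite sets of $\cong_m$-classes. This is clear for $m=0$. For $m>0$, a finite family $\{X_1,\ldots,X_r\}$ of countable sets of $\cong_{m-1}$-classes is determined by the countable set of pairs
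\[\bigl(\bar x,\ \{\{j:x_j\in X_l\}:l\leq r\}\bigr),\]
where $\bar x$ ranges over finite tuples from $\bigcup_lX_l$. Finally, a countable multiset of $\cong_m$-classes can be coded by a $\cong_{m+1}$-class.

\begin{thm}\label{thm:tame}
If $M$ is tame of height $n$, then conjugacy in $\Aut(M)$ is Borel bireducible with $\cong_n$.
\end{thm}

\begin{proof}
For the upper bound we prove the following by induction on $n(a)$: for each $\theta\in G$ fixing $a$, conjugacy by $F_a$ on the coset $F_a\theta$ reduces to $\cong_{n(a)}$. The case $a=\bot$ is what we want. When $n(a)=0$ the coset is finite.

Suppose that $n(a)>0$. By Lemma~\ref{lem:index}, the coset is a finite union of cosets of $F_\Omega$, and each $F_a$-class is a finite union of $F_\Omega$-classes. Since finite sets can be coded, it suffices to treat conjugacy by $F_\Omega$ on a coset $F_\Omega\theta$. Write $w\sim w'$ if $w'=vw\,\theta(v)^{-1}$ for some $v\in W$. By Lemma~\ref{lem:wreath}, the $F_\Omega$-class of $g\theta$ is classified by the finite set of $\sim$-classes of the preimages of $g$. These preimages can be listed in a Borel way by the Lusin--Novikov theorem. So it suffices to reduce $\sim$ to $\cong_{n(a)}$.

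Given $w$, let $\rho$ be the permutation $\pi_w\theta$ of $\Omega$, and let $u_b=w_{\theta b}\colon\theta b\to\rho b$. Define $\rho'$ and $u'_b$ likewise from $w'$. Then $v$ witnesses $w\sim w'$ exactly when
\[v_{\rho b}\,u_b=u'_{\pi_vb}\,\theta(v_b)\qquad\text{for all }b\in\Omega.\]
So $\pi_v$ must match the cycles of $\rho$ with those of $\rho'$. Different cycles impose independent conditions, and on each cycle $v$ is determined by a single arrow $v_b\colon b\to b'$.

If $b$ and $b'$ lie on infinite cycles, then any such arrow extends along the cycle. So infinite cycles are classified by the set of classes they meet. If they lie on cycles of length $k$, consider the return arrow
\[U_b=u_{\rho^{k-1}b}\,\theta(u_{\rho^{k-2}b})\cdots\theta^{k-1}(u_b)\colon\theta^kb\to b.\]
The arrow $v_b$ extends if and only if $v_bU_b=U'_{b'}\,\theta^k(v_b)$.

Transporting along the chosen arrows, we reduce this last condition to the case $b=b'=b_i$. Fix $f\in\Phi$, depending only on $i$ and $k$, with $f\theta^kb_i=b_i$. Then $U_b$ and $U'_{b'}$ are the germs of $gf$ and $g'f$ for unique $g,g'\in F_{b_i}$. A suitable $v_b$ exists if and only if $gf\theta^k$ and $g'f\theta^k$ are conjugate by an element of $F_{b_i}$. By induction this relation reduces to $\cong_{n(a)-1}$.

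Thus a finite cycle is classified by its length together with the finite set of pairs $(i,\text{conjugacy class})$ arising from its members. These data can be coded by one $\cong_{n(a)-1}$-class. The multiset of the invariants of all the cycles classifies $w$ up to $\sim$, and it is obtained in a Borel way. This completes the induction.

For the lower bound, suppose that $m=n(a)\geq1$. We construct a Borel map $x\mapsto g_x\in F_a$ on the domain of $\cong_m$ with three properties:
\begin{itemize}
\item equivalent inputs give $F_a$-conjugate automorphisms;
\item inequivalent inputs give nonisomorphic actions on the forest above $a$;
\item each of these actions is nontrivial.
\end{itemize}
Choose $i$ with $n(b_i)=m-1$. If $m=1$, let $w\in\Sym(\Omega_i)\leq W$ consist of one infinite cycle and one $(k+2)$-cycle for each $k$ in the range of $x$. If $m>1$ and $x=(x_k)$, index $\Omega_i$ by $\NN^2$. Let $w\in F_{b_i}^{\,\Omega_i}\leq W$ have the inductively given coordinate $g_{x_k}$ at each $(k,l)$. In either case put $g_x=\iota(w)$.

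Equivalent inputs give conjugate elements of $W$. Conversely, we recover the class of $x$ from the cycle lengths on $\Omega$ if $m=1$, and from the set of nontrivial actions on the trees $\up b$, for $b\in\Omega$, if $m>1$. Taking $a=\bot$ gives a reduction of $\cong_n$ to conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:unstable}, \ref{thm:wild} and~\ref{thm:tame}, only the bound on the height remains. Take a chain $p_1<\cdots<p_n$ in the support of some $x\in M$. Let $D$ be one of the $n$ sets $\emptyset,\dn p_1,\ldots,\dn p_{n-1}$. By moving, there is $f\in G_D$ with $\supp(x)\cap\supp(fx)=D$. Then $fx\neq x$, and by gluing some automorphism exchanges $x$ and $fx$. The $n$ symmetric orbits so obtained are distinct, because the sets $D$ have different sizes.
\end{proof}

\section{Toward all $\omega$-categorical structures}

We close with some examples. The set $\NN^n$, with the equivalence relations of agreeing on the first $l$ coordinates for $l<n$, is tame of height $n$. So every level in Theorem~\ref{thm:main} is attained.

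The grid $\NN\times\NN$, with the relations of lying in the same row and of lying in the same column, is tame of height one. Its points are the rows and the columns. Doubling each cell gives a wild structure with the same points, since a row and a column no longer define the elements they share. Thus stability alone does not decide the complexity, and passing to a double cover can raise it from smooth to Borel complete.

Coskey and Ellis \cite[\S5]{CE2} asked whether isomorphism of the countable substructures of a homogeneous $M$ always reduces to conjugacy in $\Aut(M)$. By Theorem~\ref{thm:main}, it does for every finitely homogeneous $M$ that is unstable or wild, with no further amalgamation hypothesis. It does not for the grid. Conjugacy there is smooth, while the substructures are the edge sets of bipartite graphs, whose isomorphism relation is Borel complete.

It is natural to ask whether conjugacy is Borel complete or bireducible with some $\cong_n$ for every $\omega$-categorical structure. Theorem~\ref{thm:unstable} reduces this question to stable structures. Our analysis of those relies on finite rank and triviality of forking. It does not reach the structures that interpret an infinite vector space, nor the strictly stable ones.

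\end{document}
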